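\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{natbib}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Separable solutions to the Navier--Stokes inequality\\ with arbitrary energy profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
O\.za\'nski (arXiv:1809.02109) proved that every nonincreasing function $e\colon[0,T]\to[0,\infty)$ can be uniformly approximated by the energy profile $\|u(t)\|_{L^2}$ of a weak solution to the Navier--Stokes inequality supported in a given open set. His solution is assembled from a sequence of vector fields with shrinking supports.

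We show that the single formula $u(x,t)=\exp(-\lambda t)\,e(t)\,U(x)$ suffices, where $U$ is an explicit swirl in a ball and $\lambda>0$ is small. The proof uses only calculus, and it treats continuous and discontinuous profiles alike. The same formula shortens the passage from Scheffer's singular solutions to solutions with both a blow-up and a prescribed energy profile.
\end{abstract}

\section{Introduction}
Consider the incompressible Navier--Stokes equations on $\RR^3$ with viscosity $\nu$,
\[
\p_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \dv u=0.
\]
The velocity $u$ determines the pressure at each time through
\begin{equation}\label{pressure}
p:=\sum_{i,j=1}^3\p_{ij}\Psi\ast(u_iu_j),\qquad \Psi(x):=(4\pi|x|)^{-1}.
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(\RR^3)$. The global weak solutions of \cite{Leray} obey the strong energy inequality
\begin{equation}\label{SEI}
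\|u(t)\|^2+2\nu\int_s^t\|\nabla u(\tau)\|^2\dd\tau\le\|u(s)\|^2
\end{equation}
for almost all $s\ge0$ and all $t>s$. The partial regularity theory of \cite{CKN} rests on a local version of \eqref{SEI}, which is the weak form of the \emph{Navier--Stokes inequality} (NSI)
\[
u\cdot\left(\p_t u-\nu\Delta u+(u\cdot\nabla)u+\nabla p\right)\le0.
\]
Following \cite{Sch85,Sch87}, one can study this inequality without the equations.

\begin{definition}[Weak solution to the NSI]\label{def_NSI}
Let $\nu\ge0$, and let $u$ be a divergence-free vector field on $\RR^3\times(0,\infty)$ with $\sup_{t>0}\|u(t)\|<\infty$ and $\nabla u\in L^2(\RR^3\times(0,\infty))$. We call $u$ a \emph{weak solution to the NSI} with viscosity $\nu$ if, with $p$ given by \eqref{pressure}, the \emph{local energy inequality}
\begin{equation}\label{LEI}
D_\nu(u,\varphi):=\int_0^\infty\!\!\int_{\RR^3}\Big(|u|^2(\p_t\varphi+\nu\Delta\varphi)+(|u|^2+2p)\,u\cdot\nabla\varphi-2\nu|\nabla u|^2\varphi\Big)\ge0
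\end{equation}
holds for every non-negative $\varphi\in C_0^\infty(\RR^3\times(0,\infty))$.
\end{definition}

\cite{BV} constructed weak solutions to the Navier--Stokes equations on the torus, outside Leray's class, with any given smooth energy profile. \cite{Oz} obtained the following counterpart for the NSI (Theorem 1.3 there; we use the numbering of the arXiv version). Our purpose is to give a short proof of it.

\begin{theorem}[Arbitrary energy profile]\label{thm_main}
Let $W\subset\RR^3$ be open and nonempty, let $\varepsilon,T>0$, and let $e\colon[0,T]\to[0,\infty)$ be nonincreasing. There are $\nu_0>0$ and a vector field $u$ that is a weak solution to the NSI for every $\nu\in[0,\nu_0]$ and satisfies
\begin{equation}\label{claim}
\supp u(t)\subset W\quad\text{and}\quad\big|\|u(t)\|-e(t)\big|\le\varepsilon\qquad\text{for all }t\in[0,T].
\end{equation}
Moreover, $u(t)\in C_0^\infty(\RR^3)$ for all $t$, and \eqref{SEI} holds for all $0\le s<t$.
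\end{theorem}

Two ideas in our proof come from \cite{Sch85} and \cite{Oz17,Oz}. The first is that an axisymmetric field with only a swirl component makes no contribution to the cubic term in \eqref{LEI}. (This familiar cancellation is also used for the forced equations, see for example \cite{BY}.) The second is the ``edge effect'': a cutoff such as $\exp(-1/x)$ is so convex where it begins to be positive that $u\cdot\Delta u\ge0$ near the boundary of the support.

The difference lies in how the viscous term is absorbed away from that boundary. In \cite{Oz} it is bounded by a constant, and a growing multiple of a cutoff function is \emph{subtracted} from $|u|^2$. This can go on only until the difference reaches zero somewhere, and then the construction restarts on a smaller set. To reach time $T$ in finitely many steps one needs an edge effect lemma with constants that are uniform over the steps. One also has to smooth $e$, adjust it at each step, and treat its jumps separately. We know of no other earlier proof.

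Here we express the edge effect as the relative bound $U\cdot\Delta U\ge-C|U|^2$, valid everywhere. The viscous term is then absorbed by \emph{multiplying} $U$ by $\exp(-\lambda t)$. Both this bound and the cancellation of the cubic term survive multiplication by a scalar, so one field $U$ serves for all times and all profiles.

The second result of \cite{Oz} adds a blow-up. The \emph{singular set} of $u$ consists of the points of $\RR^3\times(0,\infty)$ that have no neighbourhood on which $u$ is bounded, and $d_H$ denotes the Hausdorff dimension. The starting point is the following theorem of \cite{Sch87}; for this form of it see \cite{Oz17}, or the summary in Section 5.2 of \cite{Oz}.

\begin{theorem}[Scheffer's singular solutions]\label{thm_scheffer}
For each $\xi\in(0,1)$ there are $\nu_1,T_0>0$, a compact set $G\subset\RR^3$ and a vector field $\mathfrak u$ with the following properties. It is a weak solution to the NSI for every $\nu\in[0,\nu_1]$, $\supp\mathfrak u(t)\subset G$ for all $t$, and its singular set is $S_0\times\{T_0\}$, where $S_0$ is a Cantor set with $d_H(S_0)\in[\xi,1]$.
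\end{theorem}

Like \cite{Oz}, we take Scheffer's result as known in proving the next theorem (Theorem 1.6 there). It plays no part in the proof of Theorem \ref{thm_main}.

\begin{theorem}[Blow-up and arbitrary energy profile]\label{thm_blowup}
Let $W,\varepsilon,T,e$ be as in Theorem \ref{thm_main}, suppose that $e(t)\to0$ as $t\to T$, and let $\xi\in(0,1)$. There is a vector field $u$ that is a weak solution to the NSI for all sufficiently small $\nu\ge0$, satisfies \eqref{claim}, and has singular set $S'\times\{T\}$, where $S'$ is a Cantor set with $d_H(S')\in[\xi,1]$.
\end{theorem}

Section \ref{sec_prelims} defines the field $U$. Theorem \ref{thm_main} is proved in Section \ref{sec_main}, where we also determine which profiles are attained exactly, and Theorem \ref{thm_blowup} is proved in Section \ref{sec_blowup}.

\section{Preliminaries}\label{sec_prelims}
A scalar function is \emph{axisymmetric} if it is invariant under rotations about the $x_1$ axis.

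\begin{lemma}[A swirl in a ball]\label{lem_swirl}
For every open ball $B\subset\RR^3$ there are $C>0$ and a smooth divergence-free field $U$, with $\supp U\subset\overline B$ and $\|U\|=1$, such that
\begin{enumerate}
\item[\textnormal{(i)}] $U\cdot\nabla(|U|^2+2P)=0$ in $\RR^3$, where $P$ is the pressure \eqref{pressure} of $U$;
\item[\textnormal{(ii)}] $U\cdot\Delta U\ge-C|U|^2$ in $\RR^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translations and multiplication by constants preserve (i) and (ii), so we may take $B=B(0,R)$ and ignore the normalisation. Set
\[
U(x):=g(|x|^2)\,(0,-x_3,x_2),\qquad
g(s):=\begin{cases}\exp\big(-1/(R^2-s)\big)&s<R^2,\\ 0&s\ge R^2.\end{cases}
\]

(i) The field $(0,-x_3,x_2)$ is divergence free and annihilates axisymmetric functions, such as $g(|x|^2)$ and $|U|^2$. Hence $\dv U=0$, $U\cdot\nabla|U|^2=0$ and $(U\cdot\nabla)U=-g^2\,(0,x_2,x_3)$. It follows that
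\[
P=\Psi\ast\dv\big((U\cdot\nabla)U\big)=-\Psi\ast\big(2g^2+4gg'\,(x_2^2+x_3^2)\big).
\]
This is a convolution of two axisymmetric functions, so it is axisymmetric and $U\cdot\nabla P=0$.

(ii) Outside $B$ both sides vanish. In $B$ write $s:=|x|^2$ and $w:=1/(R^2-s)$, so that $g'=-w^2g$ and $g''=(w^4-2w^3)g$. Since $\Delta(g\,x_i)=(4sg''+10g')\,x_i$, we have
\[
\Delta U=hU,\qquad h:=4s(w^4-2w^3)-10w^2.
\]
The function $h$ is continuous in $s\in[0,R^2)$ and tends to $+\infty$ as $s\to R^2$. It is therefore bounded below, which gives (ii).
\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_main}
Take a ball $B$ with $\overline B\subset W$, and let $U$ and $C$ be given by Lemma \ref{lem_swirl}. Extend $e$ by zero for $t>T$; it remains nonincreasing. Choose $\lambda>0$ with $\lambda Te(0)\le\varepsilon$, and set
\begin{equation}\label{def_u}
\nu_0:=\lambda/C,\qquad u(x,t):=a(t)\,U(x),\qquad a(t):=\exp(-\lambda t)\,e(t).
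\end{equation}
Then $u$ is divergence free, smooth in $x$ and supported in $\overline B\times[0,T]$, and $u$ and $\nabla u$ are bounded. So $u$ has the integrability required by Definition \ref{def_NSI}. It satisfies \eqref{claim} because
\begin{equation}\label{error}
0\le e(t)-\|u(t)\|=\big(1-\exp(-\lambda t)\big)e(t)\le\lambda Te(0)\le\varepsilon\qquad\text{for }t\in[0,T].
\end{equation}

To verify \eqref{LEI}, let $\nu\in[0,\nu_0]$ and let $\varphi\ge0$ be a test function. The pressure of $u$ is $a^2P$. At each time we integrate by parts in $x$, using Lemma \ref{lem_swirl} and the identity $\Delta|U|^2-2|\nabla U|^2=2U\cdot\Delta U$:
\begin{align*}
\int_{\RR^3}(|u|^2+2p)\,u\cdot\nabla\varphi&=-a^3\int_{\RR^3}\varphi\,U\cdot\nabla(|U|^2+2P)=0,\\
\nu\int_{\RR^3}\big(|u|^2\Delta\varphi-2|\nabla u|^2\varphi\big)&=2\nu a^2\int_{\RR^3}\varphi\,U\cdot\Delta U\ge-2\lambda a^2\int_{\RR^3}|U|^2\varphi.
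\end{align*}
Consequently
\begin{equation}\label{key}
D_\nu(u,\varphi)\ge\int_0^\infty a^2\int_{\RR^3}|U|^2(\p_t\varphi-2\lambda\varphi)=\int_0^\infty e(t)^2\,\psi'(t)\dd t,
\end{equation}
where
\[
\psi(t):=\exp(-2\lambda t)\int_{\RR^3}|U(x)|^2\varphi(x,t)\dd x .
\]
Now $\psi$ is a non-negative function in $C_0^\infty((0,\infty))$, and the nonincreasing function $e^2$ has a nonpositive distributional derivative. Thus the right-hand side of \eqref{key} is non-negative, and $u$ is a weak solution to the NSI.

Finally, integrating Lemma \ref{lem_swirl}(ii) gives $\|\nabla U\|^2\le C$. Hence, for $0\le s<t$,
\[
2\nu\int_s^t\|\nabla u(\tau)\|^2\dd\tau\le e(s)^2\int_s^t2\lambda\exp(-2\lambda\tau)\dd\tau\le\|u(s)\|^2-\|u(t)\|^2,
\]
which is \eqref{SEI}. This completes the proof.\qed

\subsection{Profiles that are attained exactly}
The smallness of $\lambda$ was used only in \eqref{error}. So if $E\ge0$ and $\exp(\lambda t)E(t)$ is nonincreasing on $[0,T]$ for some $\lambda>0$, then $u=E(t)U(x)$ solves the NSI for $\nu\in[0,\lambda/C]$ and has $\|u(t)\|=E(t)$ exactly.

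For bounded $W$ there are no other profiles, up to null sets of times. Indeed, let $u$ be any weak solution with viscosity $\nu>0$ that is supported in $W$ for $t\in[0,T]$. The Poincar\'e inequality gives $\lambda>0$ such that $\nu\|\nabla u(t)\|^2\ge\lambda\|u(t)\|^2$ for almost all such $t$. Given a non-negative $\theta\in C_0^\infty((0,T))$, use \eqref{LEI} with a test function that equals $\exp(2\lambda t)\theta(t)$ for $x$ near $\overline W$. This yields
\[
\int_0^T\exp(2\lambda t)\,\|u(t)\|^2\,\theta'(t)\dd t\ge0,
\]
so $\exp(\lambda t)\|u(t)\|$ agrees almost everywhere with a nonincreasing function. In particular, Theorem \ref{thm_main} fails for $\varepsilon=0$ when $W$ is bounded and $e\equiv1$.

\section{Proof of Theorem \ref{thm_blowup}}\label{sec_blowup}
We follow a solution of the form \eqref{def_u} until shortly before $T$, and then switch to a small copy of $\mathfrak u$. The principle that one may switch to a field of smaller pointwise magnitude is Scheffer's; we verify the case that we need.

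Let $B,U,\lambda,\nu_0$ be as in Section \ref{sec_main}. Fix a closed ball $K\subset B$, with centre $x_0$, on which $U\ne0$, and set
\[
m:=\varepsilon\exp(-\lambda T)\min_K|U|>0.
\]
Let $\mathfrak u$ be given by Theorem \ref{thm_scheffer}. It is bounded on $G\times[T_0/2,3T_0/4]$, since this set is compact and contains no singular point. After moving the origin of time to $T_0/2$, we may therefore assume that $|\mathfrak u|\le M$ on an initial time interval, for some $M>0$. Put $\alpha:=m/M$ and, for $\beta>0$,
\[
t_*:=T-\frac{T_0}{\alpha\beta},\qquad
v(x,t):=\begin{cases}0&t<t_*,\\ \alpha\,\mathfrak u\big(\beta(x-x_0),\alpha\beta(t-t_*)\big)&t\ge t_*.\end{cases}
\]
By a change of variables, $v$ satisfies \eqref{LEI} for $\nu\in[0,\alpha\nu_1/\beta]$ and test functions supported in $\{t>t_*\}$. Also $|v|\le m$ for $t$ near $t_*$, and $\|v(t)\|\le\alpha\beta^{-3/2}\sup_\tau\|\mathfrak u(\tau)\|$. Fix $\beta$ so large that
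\[
t_*>0,\qquad e\le\varepsilon\ \text{ on }[t_*,T],\qquad \supp v(t)\subset K\ \text{ and }\ \|v(t)\|\le\varepsilon\ \text{ for all }t.
\]
With $\chi$ denoting the indicator function of $[0,t_*)$, define
\[
u:=\widetilde u+v,\qquad \widetilde u(x,t):=\exp(-\lambda t)\,b(t)\,U(x),\qquad b:=(e+\varepsilon)\chi.
\]
This field is divergence free, is supported in $\overline B\subset W$, and has the integrability required by Definition \ref{def_NSI}. As $\widetilde u$ is bounded, the singular set of $u$ is $S'\times\{T\}$ with $S':=x_0+\beta^{-1}S_0$. For $t<t_*$,
\[
\|u(t)\|-e(t)=\varepsilon\exp(-\lambda t)-\big(1-\exp(-\lambda t)\big)e(t)\in[-\varepsilon,\varepsilon]
\]
by \eqref{error}, while for $t\in[t_*,T]$ both $\|u(t)\|$ and $e(t)$ lie in $[0,\varepsilon]$. This proves \eqref{claim}.

It remains to verify \eqref{LEI} for $0\le\nu\le\min\{\nu_0,\alpha\nu_1/\beta\}$. At each time one of $\widetilde u$ and $v$ vanishes identically, so $D_\nu(u,\varphi)=D_\nu(\widetilde u,\varphi)+D_\nu(v,\varphi)$. The function $b^2-\varepsilon^2\chi$ is nonincreasing, and so \eqref{key}, with $b$ in place of $e$, gives
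\begin{equation}\label{gain}
D_\nu(\widetilde u,\varphi)\ge\int_0^\infty b^2\psi'\ge\varepsilon^2\int_0^{t_*}\psi'=\varepsilon^2\psi(t_*)\ge m^2\int_K\varphi(x,t_*)\dd x.
\end{equation}
Next let $\theta_n(t)$ be smooth and nondecreasing, equal to $0$ for $t\le t_*+1/n$ and to $1$ for $t\ge t_*+2/n$. The integrand of $D_\nu(v,\varphi)$ is integrable, because $v\in L^{10/3}$ in space-time by interpolation, and its pressure lies in $L^{5/3}$ by the Calder\'on--Zygmund inequality. By dominated convergence, as $n\to\infty$,
\[
0\le D_\nu(v,\theta_n\varphi)=D_\nu(v,\varphi)+\int_0^\infty\!\!\int_K|v|^2\theta_n'\varphi+o(1)\le D_\nu(v,\varphi)+m^2\int_K\varphi(x,t_*)\dd x+o(1).
\]
Together with \eqref{gain} this gives $D_\nu(u,\varphi)\ge0$.\qed

\begin{thebibliography}{9}
\bibitem[Beir\~ao da Veiga \& Yang(2026)]{BY}
H. Beir\~ao da Veiga \& J. Yang (2026), Pure-swirl loss of boundedness under $L^1_tL^2_x$ forcing: exact mixed-norm ranges, arXiv:2608.11553.

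\bibitem[Buckmaster \& Vicol(2019)]{BV}
T. Buckmaster \& V. Vicol (2019), Nonuniqueness of weak solutions to the Navier--Stokes equation, \emph{Ann. of Math.} \textbf{189}, 101--144.

\bibitem[Caffarelli, Kohn \& Nirenberg(1982)]{CKN}
L. Caffarelli, R. Kohn \& L. Nirenberg (1982), Partial regularity of suitable weak solutions of the Navier--Stokes equations, \emph{Comm. Pure Appl. Math.} \textbf{35}, 771--831.

\bibitem[Leray(1934)]{Leray}
J. Leray (1934), Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} \textbf{63}, 193--248.

\bibitem[O\.za\'nski(2017)]{Oz17}
W. S. O\.za\'nski (2017), On weak solutions to the Navier--Stokes inequality with internal singularities, arXiv:1709.00602.

\bibitem[O\.za\'nski(2018)]{Oz}
W. S. O\.za\'nski (2018), Weak solutions to the Navier--Stokes inequality with arbitrary energy profiles, arXiv:1809.02109.

\bibitem[Scheffer(1985)]{Sch85}
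V. Scheffer (1985), A solution to the Navier--Stokes inequality with an internal singularity, \emph{Comm. Math. Phys.} \textbf{101}, 47--85.

\bibitem[Scheffer(1987)]{Sch87}
V. Scheffer (1987), Nearly one dimensional singularities of solutions to the Navier--Stokes inequality, \emph{Comm. Math. Phys.} \textbf{110}, 525--551.
\end{thebibliography}

\end{document}
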